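\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.} }

\begin{document}

\title{Orbits of groups generated by transvections over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We determine the orbits of every linear group generated by transvections over a finite field. We assume no invariant form, no linear independence and no connectivity. Over $\FF_2$ this extends to all bilinear forms the computation of A.~Seven, who treated alternating forms and one class of non-alternating forms. For each finite field, the description gives a polynomial time test for lying in the same orbit. Over $\FF_p(t)$ we show that this problem is undecidable.

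\section{Introduction}

Fix a field $K$ and a $K$-vector space $V$ of finite dimension. For each element $b$ of a finite set $B$, let $v_b\in V$ and $f_b\in V^*$ be non-zero, with $f_b(v_b)=0$. The transvections
$$\tau_b(x)=x+f_b(x)v_b$$
generate a group $\Gamma_B$, and the problem is to find its orbits in $V$. Put $a_{bc}=f_b(v_c)$ and $A=(a_{bc})$. Let $Gr(B)$ be the directed graph on $B$ with an arrow $b\to c$ whenever $a_{bc}\ne0$. A \emph{component} will always mean a strongly connected component of $Gr(B)$.

The most studied case is $K=\FF_2$, $B\subset V$, $v_b=b$ and $f_b=\Omega(\cdot,b)$ for a bilinear form $\Omega$. Suppose that $\Omega$ is alternating, $B$ is linearly independent and $Gr(B)$ is connected. The orbits were found in \cite{BH,J,SSVZ} for graphs containing $E_6$, and Seven \cite{S} completed the remaining graphs. Extending \cite{GSV}, he also treated forms for which $B$ is a chain of alternating blocks, with all arrows between blocks pointing the same way. These cases suffice to count the connected components of real double Bruhat cells. Recently Gargiulo, Herringer and Zeier \cite{GHZ} removed linear independence for connected sets of symplectic transvections over $\FF_2$, and gave a polynomial time orbit test for them. In all of these descriptions, each component has a symmetric matrix over $\FF_2$.

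Over other finite fields the irreducible groups are classified (Theorem~\ref{th:class}). Reducible groups are studied in \cite{K,CH} under restrictions on their normal unipotent subgroups. Eberhard \cite[Section~4]{E} describes $\Gamma_B$ when $Gr(B)$ is strongly connected, the irreducible section is special linear, and certain dimension and nondegeneracy conditions hold. For an arbitrary graph over $\FF_2$, He \cite[Appendix~A]{He} identifies the normal subgroup produced by the arrows between components.

We solve the problem for all finite fields and all sets of transvections. Theorem~\ref{th:reduction} reduces it to a single component, and our main result, Theorem~\ref{th:main}, together with Theorem~\ref{th:cores}, settles that case. The same theorems give the orbits on tuples of vectors and the group itself. Over prime fields the answer is very short (Theorem~\ref{th:prime}), and for $\FF_2$ it covers every form $\Omega$ and every set $B$. We then derive an algorithm (Theorem~\ref{th:algorithm}). Finally, we show that in positive characteristic no effective description is possible beyond finite fields and their algebraic extensions (Theorem~\ref{th:undecidable}).

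In place of the graph moves of \cite{BH,S}, we study the translations that preserve the orbit of a generator. They form an analogue of the space $V_{000}$ of \cite{S}, and we show that they produce the whole expected unipotent part of the group. The use of weights of closed walks to detect the field of definition and an invariant form follows \cite{GHS,E}. First cohomology is used for a similar purpose in \cite{E}. The undecidability proof combines Mihailova's fibre products \cite{Mi} with a ping-pong argument.

\section{Main Results}

We first recall two known results. In both, $k$ is a finite field of characteristic $p$. The \emph{heart} of $\FF_2^m$ is the subspace of vectors of even weight, taken modulo the all-one vector if $m$ is even. The group $G(a,a,n)$ consists of the monomial $n\times n$ matrices whose non-zero entries are $a$-th roots of unity with product $1$.

\begin{theorem}[{\cite{McL,W,ZS,K}; see \cite[Theorem~1.4]{E}}]\label{th:class}
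Let $G\subset SL_n(k)$, $n\ge2$, be absolutely irreducible and generated by transvections, and suppose that the traces of its elements generate $k$. Then one of the following holds.
\begin{enumerate}
\item $G$ is $SL_n(k)$ with $n\ge3$; or $Sp_n(k)$; or $SU_n(q)$ with $|k|=q^2$, $n\ge3$; or $O_n^\pm(k)$ with $p=2$ and $n\ge4$ even.
\item $p=2$, and $G$ is conjugate over the algebraic closure of $k$ to $G(a,a,n)$, with $a>1$ odd.
\item $k=\FF_2$, and $G$ is the symmetric group $S_m$, $m\ge5$, on the heart of $\FF_2^m$.
\item $G$ is $SL_2(5)\subset SL_2(9)$, $3\cdot A_6\subset SL_3(4)$ or $3\cdot PSU_4(3).2\subset SL_6(4)$.
\end{enumerate}
\end{theorem}

The groups $Sp_2(2)$, $Sp_4(2)$, $O_6^+(2)$ are $S_3$, $S_6$, $S_8$ acting on their hearts.

\begin{theorem}[{\cite{P,JP}; see also \cite{MS}}]\label{th:H1}
The first cohomology of the natural module vanishes for $SU_n(q)$ with $n\ge3$, $(n,q)\ne(4,2)$. It vanishes for $O_n^\pm(q)$ with $q$ even and $n\ge4$, except for $O_6^+(2)$. It has dimension at most one, over the field of the module, for $SU_4(2)$ and for $Sp_n(q)$ with $q$ even.
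\end{theorem}

\subsection{Orbits for an arbitrary graph}

Put $N_b=\tau_b-1$. Call a product $N_{b_0}\cdots N_{b_l}$ \emph{crossing} if $b_0$ and $b_l$ lie in different components. Let $J$ be the additive group generated by the crossing products.

\begin{theorem}\label{th:reduction}
Over any field, $\Gamma_B$ consists of the maps $1+\sum_C(\gamma_C-1)+j$, where $C$ runs through the components, $\gamma_C\in\Gamma_C$ and $j\in J$. Hence
$$\Gamma_Bx=x+\sum_C(\Gamma_Cx-x)+Jx\qquad(x\in V).$$
\end{theorem}

For $K=\FF_2$, the key inclusion $1+J\subset\Gamma_B$ is due to He \cite{He}. If $C=\{b\}$, then $\Gamma_Cx-x$ consists of the integer multiples of $N_bx$. So only the components with at least two vertices remain.

\subsection{Orbits for a strongly connected graph}\label{sub:strong}

Let $K$ be finite of characteristic $p$, let $Gr(B)$ be strongly connected, and let $|B|\ge2$. The \emph{weight} of a sequence $(b_0,\dots,b_l)$ is $a_{b_0b_1}\cdots a_{b_{l-1}b_l}$. Let $k\subset K$ be the field generated by the weights of closed walks. For each $c$, let $w_c$ be the weight of some walk from a fixed vertex to $c$, and replace $(v_c,f_c)$ by $(w_c^{-1}v_c,w_cf_c)$. This does not change $\tau_c$, and it turns each non-zero entry of $A$ into a ratio of two weights of closed walks. So we assume that $A$ has entries in $k$.

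Let $E=k^B$ be the space of columns, with basis $(e_b)$. Define $v:K^B\to V$ by $v(e_b)=v_b$, and $f:V\to K^B$ by $f(x)=(f_b(x))_b$. Let $\GG$ be the group of $B\times B$ matrices over $k$ generated by the $e_be_b^T$ under the product
$$M\circ M'=M+M'+MAM'.$$
Since $fv=A$, the map $M\mapsto1+vMf$ is a homomorphism of $\GG$ onto $\Gamma_B$. In the same way $\GG$ acts on $E$ by $1+MA$. Let $\bar\Gamma$ be the group it induces on $\bar E=E/\ker A$, and put $n=\dim\bar E$.

\begin{definition}
The matrix $A$ is of \emph{form type} if there are an automorphism $\sigma:\lambda\mapsto\bar\lambda$ of $k$ with $\sigma^2=1$, and a diagonal matrix $D$ with entries $d_b=\bar d_b\in k^\times$, such that $(DA)^*=-DA$. Here $*$ is the conjugate transpose. Otherwise $A$ is of \emph{linear type}. We call form type \emph{orthogonal} if $p=2$ and $\sigma=1$.
\end{definition}

Reversing a closed walk of length $l$ and weight $w$ gives the weight $(-1)^l\bar w$, so $\sigma$ is unique. By connectivity, $D$ is unique up to a scalar. In form type we equip $W=E\oplus k^B$ with the skew-hermitian form
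$$\la(u,\xi),(u',\xi')\ra=u'^*DAu+u'^*D\xi-\xi'^*Du,$$
and we identify $E$ with $E\oplus0$. In orthogonal type this is the polar form of
$$Q(u,\xi)=\sum_bd_bu_b^2+\sum_{b<c}d_ba_{bc}u_bu_c+u^TD\xi,$$
where $<$ is any ordering of $B$.

Let $X\subset k^B$ be a subspace. A linear map $\mu:X\to E$ is \emph{isotropic} if $\la\,,\ra$, and in orthogonal type also $Q$, vanishes on $\{(\mu\xi,\xi):\xi\in X\}$. In linear type every linear map counts as isotropic.

\begin{definition}\label{def:core}
The \emph{core} is a factorization $A=\delta\partial$, with $\partial:E\to Y$ and $\delta:Y\to k^B$, together with the group $\Gamma^0=\{1+\partial M\delta:M\in\GG\}\subset GL(Y)$. Outside the three cases below the core is \emph{standard}: $Y=\bar E$, the map $\partial$ is the projection, and $\Gamma^0=\bar\Gamma$.
\begin{itemize}
\item[(C1)] $k=\FF_2$, and $B$ is the edge set of a connected loopless multigraph on $\{1,\dots,m\}$, with $a_{bc}=1$ if and only if $b$ and $c$ have exactly one common end. Fix such a multigraph. Take $Y=\FF_2^m$ with the dot product, and let $\partial e_b$ be the indicator vector of the two ends of $b$.
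\item[(C2)] $p=2$ and $\bar\Gamma=Sp_n(k)$, but (C1) fails. The zeros of $Q$ in $\ker A$ form a hyperplane $R_0$ of $\ker A$. Embed $(E/R_0,Q)$ as a hyperplane $z^\perp$ in a quadratic space $Y$ of dimension $n+2$ with nondegenerate polar form, and let $\partial$ be the resulting map.
\item[(C3)] $\bar\Gamma=SU_4(2)$. Take $Y=\FF_4^6$ with the form $\sum y_i\bar y_i'$, and put $z=(1,\dots,1)$. Let $\Phi$ consist of the non-zero multiples of the permutations of $(1,1,0,0,0,0)$ and $(1,1,\omega,\omega,\bar\omega,\bar\omega)$, where $\omega\notin\FF_2$. Identify $\bar E$ isometrically with $z^\perp/kz$, and let $\partial e_b$ be the unique lift of $e_b+\ker A$ to $\Phi$.
\end{itemize}
In these three cases $A$ is of form type, and $(\delta y)_b=d_b^{-1}\la y,\partial e_b\ra$.
\end{definition}

The assertions within this definition are checked in Section~\ref{sub:cores}. The three modules themselves are classical; compare \cite{K}.

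\begin{theorem}\label{th:main}
Let $X\subset k^B$ be a subspace, and put $Y_X=\delta^{-1}(X)$. A linear map $\mu:X\to E$ is the restriction of a matrix in $\GG$ if and only if
\begin{itemize}
\item[{\rm(i)}] $\mu$ is isotropic, and
\item[{\rm(ii)}] the map $\psi=1+\partial\mu\delta:Y_X\to Y$ extends to an element of $\Gamma^0$.
\end{itemize}
Consequently, let $x\in V$, and write $f(x)=\sum_j\theta_j\xi_j$, where both the $\theta_j\in K$ and the $\xi_j\in k^B$ are linearly independent over $k$. If $X$ is the span of the $\xi_j$, then
$$\Gamma_Bx=\Big\{x+\sum_j\theta_j\,v(\mu\xi_j):\ \mu\text{ satisfies {\rm(i)} and {\rm(ii)}}\Big\}.$$
\end{theorem}

The same formula, with $\theta_j\in K^s$, gives the orbits on $V^s=V\otimes K^s$. The case $X=k^B$ describes $\GG$, and hence $\Gamma_B$. The next theorem makes (ii) explicit.

\begin{theorem}\label{th:cores}
The group $\Gamma^0$ is one of those listed below. For isotropic $\mu$, condition {\rm(ii)} is equivalent to the condition stated with it.
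\begin{itemize}
\item[{\rm(a)}] $SL(Y)$, $\dim Y\ge3$: the map $\psi$ is injective, and $\det\psi=1$ if $Y_X=Y$.
\item[{\rm(b)}] $Sp(Y)$ for odd $p$; or, for $p=2$, the group $O(Y)$ or, in case {\rm(C2)}, the stabilizer of $z$ in $O(Y)$: the map $\psi$ is injective.
\item[{\rm(c)}] $SU(Y)$: the map $\psi$ is injective, and if $Y_X^\perp$ is totally isotropic, then one (equivalently, every) isometry of $Y$ extending $\psi$ has determinant $1$.
\item[{\rm(d)}] $G(a,a,m)$, with $p=2$ and $a\ge1$ odd, in coordinates $y_1,\dots,y_m$ over the algebraic closure: we have $y_i\circ\psi=\zeta_iy_{\pi(i)}$ on $Y_X$, for some $\pi\in S_m$ and some $\zeta_i$ with $\zeta_i^a=1$ and $\prod\zeta_i=1$.
\item[{\rm(e)}] One of the three groups in Theorem~\ref{th:class}{\rm(4)}, or the group generated by the unitary transvections along $\Phi$ in {\rm(C3)}. For these four fixed groups, of dimension at most $6$, condition {\rm(ii)} is a bounded check.
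\end{itemize}
\end{theorem}

\subsection{Orbits over prime fields}

Now let $Gr(B)$ be arbitrary again. A subscript $C$ denotes restriction to a component $C$.

\begin{theorem}\label{th:prime}
Let $K=\FF_p$ and $x\in V$. Let $B^+$ be the set of vertices from which some walk leads to a vertex $c$ of another component with $f_c(x)\ne0$. Then
$$\Gamma_Bx=x+\sum_{C:\,f_C(x)\ne0}v_C(O_C)+\operatorname{span}\{v_b:b\in B^+\},$$
where $O_C\subset\FF_p^C$ is given as follows in terms of $\xi=f_C(x)$.
\begin{enumerate}
\item If $p$ is odd, or $A_C$ is not symmetric, or $|C|=1$, then $O_C=\{u:A_Cu+\xi\ne0\}$.
\item If $|C|\ge2$, case {\rm(C1)} holds for $C$, and $\xi=\delta y$ for some $y$, then $O_C$ consists of the $u$ such that $y+\partial u$ and $y$ have the same number of non-zero coordinates.
\item In all other cases $O_C=\{u:A_Cu+\xi\ne0,\ Q(u,\xi)=0\}$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) recover the symplectic case of \cite{S,GHZ}. A chain of symmetric components gives the non-alternating case of \cite{GSV,S}.

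\subsection{The orbit problem}

\begin{theorem}\label{th:algorithm}
For each finite field $K$ there is a deterministic polynomial time algorithm which, given transvections $\tau_b$ of $V$ and tuples $x,y\in V^s$, decides whether $y\in\Gamma_Bx$. In particular, membership in $\Gamma_B$ can be tested in polynomial time.
\end{theorem}

\begin{theorem}\label{th:undecidable}
Let $K=K_0(t)$, where $K_0$ is $\FF_p$ or $\mathbb Q$. There is a group generated by finitely many transvections of some $K^d$ that has a non-recursive orbit in $K^d$.
\end{theorem}

A field of characteristic $p$ either contains $\FF_p(t)$ or is a union of finite fields. So in positive characteristic these results account for every field. In characteristic zero, we do not settle the case of number fields.

\section{Orbits for an arbitrary graph}

In this section we prove Theorem~\ref{th:reduction}. A product $N_{b_0}\cdots N_{b_l}$ is non-zero only if $(b_0,\dots,b_l)$ is a walk, and a walk never returns to a component it has left. So $J$ is a nilpotent two-sided ideal in the ring generated by $1$ and the $N_b$. For $C\ne C'$ we have $(\gamma_C-1)(\gamma_{C'}-1)\in J$. Thus the groups $\Gamma_C$ commute modulo $J$, and $\prod\gamma_C\equiv1+\sum(\gamma_C-1)$. It remains to prove that $1+J\subset\Gamma_B$.

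Let $w=N_{b_0}\cdots N_{b_l}\ne0$ be crossing. We show that $1+w\in\Gamma_B$ by induction on $l$. If $l\ge2$, then at least one of the products obtained by deleting the first or the last factor is crossing. So for every $l\ge1$ we can write $w=\alpha\beta$, where each of $\alpha,\beta$ is a single $N_b$ or a shorter crossing product. Then $1+\alpha$ and $1+\beta$ lie in $\Gamma_B$, and $\alpha^2=\beta^2=\beta\alpha=0$. Hence
$$1+w=(1+\alpha)(1+\beta)(1-\alpha)(1-\beta)\in\Gamma_B.$$

Each $j\in J^i$ is an integer combination $\sum n_\nu w_\nu$ of crossing products lying in $J^i$. Then $1+j\in\prod(1+w_\nu)^{n_\nu}\cdot(1+J^{i+1})$. Descending induction on $i$ finishes the proof. \qed

\section{Orbits for a strongly connected graph}

We keep the assumptions of Section~\ref{sub:strong}, and begin with the cores.

\subsection{Proof of Theorem~\ref{th:cores}}\label{sub:cores}

Write $\bar e_b$ for the image of $e_b$ in $\bar E$. Over any extension of $k$, an invariant subspace containing $y\ne0$ contains $\bar e_c$ whenever $(Ay)_c\ne0$. By strong connectivity it then contains every $\bar e_b$. So $\bar\Gamma$ is absolutely irreducible. The weight of a closed walk is the trace on $\bar E$ of the corresponding product of the $N_b$, so the traces of $\bar\Gamma$ generate $k$. Thus Theorem~\ref{th:class} applies.

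Suppose that $\bar\Gamma$ preserves a nondegenerate alternating or skew-hermitian form. Its generators are then $y\mapsto y+d_b^{-1}\la y,\bar e_b\ra\bar e_b$ with $d_b=\bar d_b$, so $d_ba_{bc}=\la\bar e_c,\bar e_b\ra$. Hence $A$ is of form type, and the given form pulls back to ours. If $p=2$ and $\bar\Gamma$ also preserves an associated quadratic form, that form takes the value $d_b$ at $\bar e_b$, so it pulls back to $Q$.

\step{Case (C1)} Here $\Gamma^0$ is generated by the transpositions along the edges, so $\Gamma^0=S_m=G(1,1,m)$. Conversely, suppose that $\bar\Gamma$ is $S_m$ on its heart, with $m=3$ or $m\ge5$. If an involution $g$ has $j$ two-cycles, the rank of $g-1$ on the heart is $j$ when $m>2j$. When $m=2j$, it is $j-1$ for odd $j$ and $j-2$ for even $j$. So the only transvections are the transpositions, and (C1) holds.

\step{Case (C2)} As $Sp_2(2)$ and $Sp_4(2)$ fall under (C1), the group $\bar\Gamma$ is perfect. It is transitive on non-zero vectors and is not $Sp_2(2)$, so it preserves no non-zero quadratic form. Therefore $Q$ does not vanish on $\ker A$. Its restriction there is the square of a linear form, so $R_0$ is a hyperplane and $Q(z)\ne0$.

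An isometry of $Y$ that fixes $z$ and acts trivially on $z^\perp/kz$ acts trivially on $z^\perp$, since $Q(z)\ne0$. So it is $1$ or the reflection in $z$. Thus the stabilizer of $z$ maps to $\bar\Gamma$ with kernel of order $2$. Its subgroup $\Gamma^0$ maps onto the perfect group $\bar\Gamma$, and also onto $\mathbb Z/2$ by the Dickson invariant. Hence $\Gamma^0$ contains the kernel and is the whole stabilizer.

\step{Case (C3)} The set $\Phi$ consists of $135$ isotropic vectors of $z^\perp$. Adding a non-zero multiple of $z$ to one of them gives a vector with four equal non-zero coordinates or with exactly two zeros, and such a vector is not in $\Phi$. So $\Phi$ maps bijectively onto the $135$ non-zero isotropic vectors of $z^\perp/kz$.

We claim that $\beta+\la\beta,\alpha\ra\alpha\in\Phi$ for $\alpha,\beta\in\Phi$. After scaling, we may assume $\la\beta,\alpha\ra=1$. If one of the two vectors has weight two, its transvection is a transposition of coordinates, and it takes the other vector to $\alpha+\beta$. Otherwise the six ratios $\beta_i/\alpha_i$ have sum $1$ and product $1$. This forces $\omega$ and $\bar\omega$ to occur among them once each or three times each. In the first case $\alpha+\beta$ has weight two and coordinate sum $0$. In the second it is a non-constant vector with coordinate sum $0$ and coordinate product $1$, so each non-zero value occurs twice. The claim follows.

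Thus $\Gamma^0$ preserves $\Phi$. It is transitive on $\Phi$, because $SU_4(2)$ is transitive on non-zero isotropic vectors. So $\Gamma^0$ contains all the transvections along $\Phi$, and $\im\partial=z^\perp$.

\smallskip
Theorem~\ref{th:class} now gives the list (a)--(e). For every core of form type, $Y$ has a nondegenerate form, $\partial$ preserves the forms, and
\begin{equation}\label{eq:adjoint}
\la y,\partial u\ra=u^*D\delta y .
\end{equation}
It follows that
$$\la y+\partial u,\,y'+\partial u'\ra=\la y,y'\ra+\la(u,\delta y),(u',\delta y')\ra .$$
For the orthogonal groups in (b) we also get $Q(y+\partial u)=Q(y)+Q(u,\delta y)$. So in (b) and (c) the map $\psi$ preserves the forms when $\mu$ is isotropic. In case (C2) it also fixes $z$, as $\delta z=0$. Witt's extension theorem now gives (b).

For (c), consider the isometries of $Y$ that fix $Y_X$ pointwise. If $Y_X^\perp$ contains a non-isotropic vector, they have all possible determinants. Otherwise each such $g$ satisfies $(g-1)Y\subset Y_X^\perp\subset Y_X$, so it is unipotent. Together with Witt's theorem this gives (c). The conditions in (a) and (d) are immediate. \qed

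\subsection{Translations of the generators}

The group $\GG$ acts linearly on pairs consisting of a column and a row:
$$M\cdot(u,\varphi)=\big((1+MA)u,\ \varphi(1+AM)^{-1}\big).$$
If this pair is $(u',\varphi')$, then the $\circ$-conjugate of the matrix $u\varphi$ by $M$ is $u'\varphi'$. The pairs $(r,\rho)$ with $Ar=0$ and $\rho A=0$ are fixed. Let $P_b$ be the set of these pairs for which $(e_b+r,e_b^T+\rho)$ lies in the orbit of $(e_b,e_b^T)$. It is an additive group.

\begin{lemma}\label{lem:P}
The two projections $R,R'$ of $P_b$ are $k$-subspaces and do not depend on $b$. In linear type, $P_b=R\times R'$.
\end{lemma}

\begin{proof}
For $(r,\rho)\in P_b$, the group $\GG$ contains
\begin{equation}\label{eq:M}
(e_b+r)(e_b^T+\rho)\circ(-e_be_b^T)=re_b^T+e_b\rho+r\rho .
\end{equation}
Applying this element to $(e_c,e_c^T)$ gives
\begin{equation}\label{eq:transport}
(a_{bc}r,-a_{cb}\rho)\in P_c .
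\end{equation}
For any sequence $\pi=(b_0,\dots,b_l)$, let $w(\pi)$ be its weight, and put $w'(\pi)=\prod_i(-a_{b_ib_{i-1}})$. Let $\Lambda\subset k\times k$ be the ring generated by the pairs $(w(\pi),w'(\pi))$ with $b_0=b_l=b$. By \eqref{eq:transport}, $P_b$ is a $\Lambda$-module. Reversing $\pi$ replaces $(w,w')$ by $(-1)^l(w',w)$, so $\Lambda$ is stable under exchanging the factors. The weight of any closed walk is a ratio of two weights of closed walks through $b$. Since a subring of $k$ is a field, $\Lambda$ projects onto each factor. Hence the projections of $P_b$ are $k$-subspaces. By \eqref{eq:transport} and strong connectivity, they do not depend on $b$.

If $\Lambda=k\times k$, then $P_b=R\times R'$. Otherwise $\Lambda$ is the graph of an automorphism $\sigma$ with $\sigma^2=1$, so $w'=\bar w$ for closed sequences at $b$. We show that $A$ is then of form type. For each $c$ choose a walk $\pi_c$ from $b$ to $c$, with associated pair $(w_c,w_c')$. It extends to a closed walk, so $w_c'\ne0$. Put $d_c=w_c/\overline{w_c'}$. The closed sequence formed by $\pi_c$ and its reverse shows that $\sigma$ fixes $w_cw_c'$, and hence $d_c$. The closed sequence formed by $\pi_c$, the step $(c,c')$ and the reverse of $\pi_{c'}$ gives
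$$w_ca_{cc'}w'_{c'}=-\overline{w_c'a_{c'c}w_{c'}}.$$
This says that $d_ca_{cc'}=-\overline{d_{c'}a_{c'c}}$, as required.
\end{proof}

\begin{lemma}\label{lem:R}
We have $\ker\partial\subset R$. In linear type, $R=\ker A$ and $R'=\{\rho:\rho A=0\}$.
\end{lemma}

\begin{proof}
In case (C1), the orbit of $(e_b,e_b^T)$ consists of pairs $(u,u^T)$. So $r\in\ker A$ lies in $R$ as soon as $e_b+r$ lies in the orbit of $e_b$ for some $b$. All the $e_b$ lie in one orbit, since $\tau_b\tau_ce_b=e_c$ when $a_{bc}=1$. Choose a spanning tree of the multigraph. If $b$ is outside the tree and $c_1,\dots,c_l$ is the tree path joining its ends, then $\tau_{c_l}\cdots\tau_{c_2}e_{c_1}=\sum e_{c_i}$. So $R$ contains the fundamental cycles $e_b+\sum e_{c_i}$, and these span $\ker\partial$.

Now suppose that (C1) fails. If $M\in\GG$ acts trivially on $\bar E$, then $AMA=0$ and $(1+AM)^{-1}=1-AM$. So $(MAe_b,-e_b^TAM)\in P_b$ for all $b$, and $M$ acts trivially on $E/R$. Thus $\bar\Gamma$ acts on $E/R$. Each $\ell\in(E/R)^*$ gives a cocycle $g\mapsto g\ell-\ell$ with values in $\bar E^*$. If it is the coboundary of $\ell_0\in\bar E^*$, then $\ell-\ell_0$ is invariant. It therefore vanishes on every $e_b$, and $\ell=\ell_0$. We obtain an injection
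\begin{equation}\label{eq:H1}
(\ker A/R)^*\hookrightarrow H^1(\bar\Gamma,\bar E^*).
\end{equation}
For the groups in Theorem~\ref{th:H1}, the module $\bar E^*$ is natural up to a field automorphism.

In cases (C2) and (C3), it follows that $R$ has codimension at most one in $\ker A$, while $\ker\partial$ has codimension one. So it suffices to see that $R\subset\ker\partial$. Let $r\in R$. In (C2) we have $Q(e_b+r)=Q(e_b)$, so $Q(r)=0$. In (C3) the vectors $\partial(e_b+r)$ and $\partial e_b$ lie in $\Phi$ and agree modulo $kz$, so they are equal.

For a standard core we must show that the image of \eqref{eq:H1} is zero. For the unitary and orthogonal groups this follows from Theorem~\ref{th:H1}. The symplectic groups with $p$ odd, and the groups in parts (2) and (4) of Theorem~\ref{th:class}, have a non-trivial normal subgroup of order prime to $p$. By irreducibility that subgroup fixes no non-zero vector, so $H^1=0$.

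There remains $SL_n(k)$ with $n\ge3$. Write its transvections on $\bar E^*$ as $1+u\varphi$. Each is conjugate to a generator, so it acts on $(E/R)^*$ as a transvection with the same centre. Our cocycle therefore takes $1+u\varphi$ to a multiple $\gamma(u,\varphi)u$. Apply it to
$$(1+u\varphi)(1+u'\varphi)=1+(u+u')\varphi,\qquad(1+u\varphi)(1+u\varphi')=1+u(\varphi+\varphi'),$$
where all the functionals vanish on all the vectors. Since $n\ge3$, the first identity shows that $\gamma$ does not depend on $u$, and the second shows that it is additive in $\varphi$. It is homogeneous because $(\lambda u)\varphi=u(\lambda\varphi)$. So $\gamma(\varphi)=\varphi(\ell_0)$ for some $\ell_0\in\bar E^*$, and the cocycle is the coboundary of $\ell_0$.

Finally, in linear type the core is standard, so $R=\ker A$. The matrix $A^T$ is also of linear type. Inversion followed by transposition identifies $\GG$ with the group attached to $A^T$, and exchanges the roles of rows and columns. This gives the statement about $R'$.
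\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The orbit formula follows from the first assertion, since $\Gamma_Bx=x+v(\GG f(x))$. To prove that assertion, let $\GG$ act on $W=E\oplus k^B$ by
$$g_M(u,\xi)=(u+M(Au+\xi),\ \xi).$$
This action is faithful, and we regard $\GG$ as a subgroup of $GL(W)$. Put $\hat\xi=(0,\xi)$, so that $g_M\hat\xi=(M\xi,\xi)$. In form type the generators act as $\eta\mapsto\eta+d_b^{-1}\la\eta,e_b\ra e_b$. They preserve $\la\,,\ra$, and also $Q$ in orthogonal type. Hence (i) is necessary, and the necessity of (ii) is clear.

Conversely, assume (i) and (ii). Choose $M\in\GG$ such that $(1+\partial M\delta)\psi$ is the identity on $Y_X$. Define $\mu'$ by $g_M(\mu\xi,\xi)=(\mu'\xi,\xi)$. Then $\mu'$ is isotropic, and $1+\partial\mu'\delta=(1+\partial M\delta)\psi$ on $Y_X$. It suffices to realize $\mu'$. So we may assume that
\begin{equation}\label{eq:reduced}
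\mu(X\cap\im\delta)\subset\ker\partial .
\end{equation}

\step{Linear type} By \eqref{eq:reduced}, $\mu$ extends to a matrix $M$ with $AMA=0$. By Lemmas~\ref{lem:P} and \ref{lem:R} and by \eqref{eq:M}, the group $\GG$ contains all $re_b^T$ with $Ar=0$ and all $e_b\rho$ with $\rho A=0$. On each of the spaces $\{M_1:M_1A=0\}$ and $\{M_2:AM_2=0\}$ the product $\circ$ is addition, so $\GG$ contains both spaces. If $\Pi$ is a projection onto $\im A$, then $M=(M-M\Pi)\circ(M\Pi)\in\GG$.

\step{Form type} Fix $r\in\ker\partial$. Then $\la E,r\ra=0$. By Lemma~\ref{lem:R} we have $r\in R$, so $Q(r)=0$ in orthogonal type. For $u\in E$ and $\kappa\in k$, consider the Eichler transformation
$$T_{u,\kappa}(\eta)=\eta+\la\eta,r\ra u+\la\eta,u\ra r+\kappa\la\eta,r\ra r .$$
Call $(u,\kappa)$ \emph{admissible} if $\kappa=Q(u)$ in orthogonal type, and if $\kappa-\bar\kappa=\la u,u\ra$ in the other cases. Every $u$ belongs to an admissible pair. Direct expansion shows that admissible pairs give isometries, and that they are closed under the composition law
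\begin{equation}\label{eq:law}
T_{u,\kappa}T_{u',\kappa'}=T_{u+u',\,\kappa+\kappa'+\la u',u\ra}.
\end{equation}

We claim that all these isometries lie in $\GG$. For $\lambda\in k$, the vector $e_b+\lambda r$ lies in the orbit of $e_b$. The corresponding conjugate of the $b$-th generator, multiplied by the inverse of that generator, is $T_{u,\kappa}$ for the admissible pair
$$u=\bar\lambda d_b^{-1}e_b,\qquad\kappa=\lambda\bar\lambda d_b^{-1}.$$
By \eqref{eq:law}, every $u\in E$ thus occurs in $\GG$ with some admissible $\kappa$. In orthogonal type this proves the claim. In the other cases, commutators give $T_{0,s+\bar s}\in\GG$ with $s=\la u',u\ra$. As $A\ne0$, the scalar $s$ is arbitrary, so $s+\bar s$ runs through the fixed field of $\sigma$. The claim follows.

We now show, by induction on $\dim X$, that some product of these isometries, with varying $r\in\ker\partial$, takes $\hat\xi$ to $(\mu\xi,\xi)$ for all $\xi\in X$. By \eqref{eq:adjoint}, each of them moves the vectors of $E\oplus\im\delta$ only by elements of $\ker\partial$. So applying them to the graph of $\mu$ preserves (i) and \eqref{eq:reduced}. By induction we may therefore assume that $\mu$ vanishes on a hyperplane $X_0$ of $X$. By (i), $\mu(X)$ is then orthogonal to $\hat X_0=0\oplus X_0$.

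\step{Case 1} \emph{Some $\xi\in X\setminus X_0$ lies in $\im\delta$.} Take $r=\mu\xi\in\ker\partial$. Then $r$ is orthogonal to $\hat X_0$, and to $\hat\xi$ by \eqref{eq:adjoint}. Choose $u\in E$ orthogonal to $\hat X_0$ with $\la\hat\xi,u\ra=1$, and any admissible $\kappa$. The map $T_{u,\kappa}$ fixes $\hat X_0$ pointwise and takes $\hat\xi$ to $\hat\xi+r$, as required.

\step{Case 2} \emph{$X\cap\im\delta\subset X_0$.} Take $\xi\in X\setminus X_0$. Since $\xi\notin X_0+\im\delta$, there is $r\in E$ with $r^*D\xi=1$ and $r^*D(X_0+\im\delta)=0$. By \eqref{eq:adjoint} and the nondegeneracy of $Y$, we have $r\in\ker\partial$. Put $u=\mu\xi$ and $\kappa=-\la\hat\xi,u\ra$. Condition (i) for the vector $\hat\xi+u$ says exactly that $(u,\kappa)$ is admissible. The map $T_{u,\kappa}$ fixes $\hat X_0$ pointwise and takes $\hat\xi$ to $\hat\xi+u$. \qed

\subsection{Proof of Theorem~\ref{th:prime}}

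The vector $N_{b_0}\cdots N_{b_l}x$ is $f_{b_l}(x)v_{b_0}$ times the weight of $(b_0,\dots,b_l)$. So $Jx$ is the span of the $v_b$ with $b\in B^+$. By Theorem~\ref{th:reduction}, it remains to compute $O_C=\GG_C\xi$. The case $|C|=1$ is clear. Otherwise apply Theorem~\ref{th:main} with $k=\FF_p$, $X=k\xi$ and $u=\mu\xi$. The map $\psi$ is the identity on $\ker\delta$, and $\delta\psi y=\xi+A_Cu$ if $\delta y=\xi$. If there is no such $y$, then $\xi\notin\im A_C$. So in all cases $\psi$ is injective if and only if $A_Cu+\xi\ne0$.

The groups in Theorem~\ref{th:cores}(c) and (e) do not occur over a prime field. Nor does (d) with $a>1$. Indeed, for $m\ge3$ the trace of $\operatorname{diag}(\zeta,\zeta,\zeta^{-2},1,\dots,1)$ shows that $k$ contains all $a$-th roots of unity. For $m=2$ the group would be $SL_2(2)$, which falls under (C1).

In part (1), condition (i) is automatic, because the type is linear or the form is alternating with $p$ odd. In the other parts it reads $Q(u,\xi)=0$. Theorem~\ref{th:cores}(a), (b) now give the result outside (C1).

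In case (C1), if $\xi\notin\im\delta$, then (ii) is automatic and we get (3). If $\xi=\delta y$, then $Y_X$ is spanned by $y$ and the all-one vector, so (ii) says that $y+\partial u$ is a permutation of $y$. This implies (i): writing $|\cdot|$ for the number of non-zero coordinates, we have $Q(u,\delta y)\equiv\frac12(|y+\partial u|-|y|)\pmod 2$. \qed

\begin{example}
Let $B$ be a basis of $V=\FF_2^m$, $m\ge3$, and let $\Omega$ be the alternating form whose graph is a cycle. By part (2), the vectors not fixed by $\Gamma_B$ form $\lfloor(m-1)/2\rfloor$ orbits, distinguished by $|\partial x|$. Now change a single value $\Omega(b,c)$ from $1$ to $0$. The graph is still strongly connected, but $A$ is no longer symmetric. By part (1), the vectors not fixed by the new group form one orbit.
\end{example}

\section{The orbit problem}

\subsection{Proof of Theorem~\ref{th:algorithm}}

\step{Finding the cores} Consider a component with at least two vertices. If $n$ is below a suitable constant depending on $K$, we identify $\bar\Gamma$ and test (ii) by exhaustive search. For larger $n$, we list the conjugates of the generators in $\bar\Gamma$, stopping once more than $|K|(n+2)^2$ have been found. This happens exactly for the groups in Theorem~\ref{th:class}(1), whose classes of transvections have size exponential in $n$. The group is then determined by the type of $A$ and by $Q$ on $\ker A$. The type is found by solving for $D$ along a spanning tree, for each of the at most two choices of $\sigma$.

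Otherwise we have listed all transvections of $S_m$ or $G(a,a,n)$. Two of them induce the same transposition exactly when they commute with the same transvections other than themselves. This gives $a$ and the non-commuting graph of the transpositions, which is the line graph of a complete graph. From it we label the transpositions by pairs $(ij)$. If $a>1$, the $i$-th coordinate axis is the intersection of the planes spanned by the centres lying over $(ij)$ and over $(il)$. We scale the axes so that one transvection over each $(1i)$ is a permutation matrix.

Conditions (a)--(c) of Theorem~\ref{th:cores} are tested by linear algebra. For (d), we match the coordinate functions up to $a$-th roots of unity. If one of them vanishes on $Y_X$, then $\prod\zeta_i=1$ can be arranged. If none does, this product does not depend on the matching.

\step{Separating the components} Put $L=K^s$, and regard $x,y$ as elements of $V\otimes L$. The $\FF_p$-space $Jx$ is computed by linear algebra, since $J$ is the ideal generated by the $N_bN_c$ with $b,c$ in different components.

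Let $C$ be a component with $|C|\ge2$ and field $k$. From $f_bN_c=a_{bc}f_c$ we get $a_{bc}f_c(Jx)\subset f_b(Jx)$. As in Lemma~\ref{lem:P}, it follows that $Z=f_b(Jx)$ is a $k$-subspace of $L$ that does not depend on $b\in C$. Moreover $v_b\otimes Z=N_bJx\subset Jx$. If $c\in C$ and $\gamma\in\Gamma_{C'}$ with $C'\ne C$, then $N_c(\gamma-1)x\in Jx$. Applying $f_b$, for some $b\in C$ with $a_{bc}\ne0$, gives $f_c((\gamma-1)x)\in Z$.

By Theorem~\ref{th:reduction}, we must decide whether
\begin{equation}\label{eq:system}
y-x\in\sum_Cv_C(u_C)+Jx\quad\text{for some }u_C\in\GG_Cf_C(x).
\end{equation}
We have just shown that only the class of $u_C$ in $(L/Z)^C$ matters, and that this class must satisfy $A_Cu_C=f_C(y-x)$. Let $\xi$ be the class of $f_C(x)$, and let $S_C$ be the set of solutions of this equation in $\GG_C\xi$. The set $\GG_C\xi$ is an orbit of the affine action $u\mapsto u+M(A_Cu+\xi)$, which commutes with translation by vectors killed by $A_C$. Hence $S_C$ is empty or a coset of the group of those translations that preserve this orbit. For $|C|=1$, put $S_C=\FF_pf_C(x)$. Once the sets $S_C$ are known, \eqref{eq:system} is a linear system over $\FF_p$.

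\step{Computing $S_C$} Apply Theorem~\ref{th:main} with $\theta_j\in L/Z$. It identifies $S_C$ with the set of maps $\mu$ that satisfy (i) and (ii) and have prescribed $A_C\mu$. Maps with the same $A_C\mu$ differ by maps into $\ker A_C$, so on them (i) is a system of affine equations over $\FF_p$. Also $A_C\mu$ determines $\delta\psi$. For a standard core this determines $\psi$, and in (C2) it determines whether $\psi$ is injective. In both cases it decides (ii).

In (C1), $\psi$ is determined by $\delta\psi$ and by $y_1\circ\psi$, which must be one of the $m$ coordinate functions. In (C3) there are boundedly many possible $\psi$. Each candidate that satisfies (ii) imposes affine equations on $\mu$. So $S_C$ is a union of polynomially many computable affine spaces. Being itself empty or affine, it is their affine hull.

For membership, take $x$ to be a basis of $V$. \qed

\subsection{Proof of Theorem~\ref{th:undecidable}}

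In this proof, ``cyclic'' means of order $p$ if $K_0=\FF_p$, and infinite cyclic if $K_0=\mathbb Q$.

\step{A fibre product} There is a group $G=F_0/\la\!\la\mathcal R\ra\!\ra$ with unsolvable word problem, where $F_0$ is a free product of finitely many cyclic groups and $\mathcal R$ is finite. In characteristic zero this is the Novikov--Boone theorem. In characteristic $p$, take the free product of a Novikov--Boone group with $\mathbb Z$, which has a finite set of generators of infinite order. For each such generator $y$, amalgamate with $\la a,b\mid a^p,b^p\ra$ along $y=ab$.

Let $F=F_0*\la x_0\ra$ have one more cyclic factor, and let $S$ be the set of generators of the factors. Put $I=(\mathcal R\cup\{1\})\times S$, and let $H\subset F\times F$ be generated by the elements $(rxr^{-1},x)$ with $(r,x)\in I$. For $w\in F_0$,
\begin{equation}\label{eq:word}
([w,x_0],1)\in H\iff w=1\text{ in }G.
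\end{equation}
Indeed, the two coordinates of an element of $H$ agree in $G*\la x_0\ra$, which gives the forward implication. Conversely, $\{g:(g,1)\in H\}$ is a normal subgroup of $F$ containing every $[r,x]$. Modulo this subgroup, each product of conjugates of relators and their inverses is central.

\step{A representation} Put $I'=I\sqcup\{\infty\}$. Write $x(i)=x$ for $i=(r,x)$, and $x(\infty)=1$. Let $U$ be the $K$-space with basis $e_a$, $a\in S\sqcup I'$. Define functionals $\varphi_a$ by setting $\varphi_a(e_b)=0$ if $a=b$ or $\{a,b\}=\{i,x(i)\}$ for some $i\in I$, and $\varphi_a(e_b)=1$ otherwise. Let $x\in S$ act on $U$ as $1+t^2e_x\varphi_x$. This defines an action of $F$.

The degree of a rational function is that of its numerator minus that of its denominator, with $\deg0=-\infty$. The degree of a vector or matrix is the largest degree of an entry.

Let $g\in F$ have $l$ syllables, so that $\deg g\le2l$. For $i,j\in I'$, the value $\varphi_i(ge_j)\in K_0[t^2]$ is unchanged if we delete an initial syllable in $\la x(i)\ra$ and a final syllable in $\la x(j)\ra$. If $l'\ge1$ syllables remain, the coefficient of $t^{2l'}$ is the product of their exponents, which is non-zero. If none remain, the value is $\varphi_i(e_j)$. So the degree is at least $2l-4$, unless $i=j$ and $g\in\la x(i)\ra$.

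Let $F\times F$ act on $V=U\oplus U$. Put
$$\alpha_i=(e_i,e_i),\qquad\beta_i(u_1,u_2)=\varphi_i(u_1)+t\varphi_i(u_2),\qquad T_i=\la x(i)\ra\times\la x(i)\ra .$$
For $g\in F\times F$, let $l(g)$ be the larger of its two syllable lengths. Even and odd powers of $t$ cannot cancel, so
\begin{equation}\label{eq:degree}
\deg\beta_i(g\alpha_j)\ge2l(g)-4\qquad\text{if }i\ne j\text{ or }g\notin T_i .
\end{equation}
Since $\beta_\infty(\alpha_\infty)=0$, it follows that $\alpha_\infty$ has trivial stabilizer in $F\times F$.

\step{The transvections} Fix $i=(r,x)\in I$. We have $(x,x)=1+v_1f_1+v_2f_2$, where $v_1,v_2$ are the two copies of $t^2e_x$ and $f_1,f_2$ are the two copies of $\varphi_x$. Put $\lambda_1=t^{20}$, $\lambda_2=t^{21}$, and
\begin{align*}
P_\nu&=(v_\nu+\lambda_\nu\alpha_i)(f_\nu+\lambda_\nu\beta_i)\qquad(\nu=1,2),\\
P_3&=-\alpha_i(\lambda_1f_1+\lambda_2f_2+\lambda_1\lambda_2\beta_i),\\
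P_4&=-\big(\lambda_1v_1+\lambda_2v_2+(\lambda_1^2+\lambda_2^2-\lambda_1\lambda_2)\alpha_i\big)\beta_i .
\end{align*}
The functionals $f_1,f_2,\beta_i$ vanish on $v_1,v_2,\alpha_i$, and $\sum P_\nu=v_1f_1+v_2f_2$. So the four transvections $1+P_\nu$ generate an abelian group $\Lambda_i$, which contains $(x,x)$ and commutes with $T_i$. An element $a=1+\sum n_\nu P_\nu$ of $\Lambda_i$ equals $\kappa\alpha_i\beta_i$ plus a matrix of degree at most $24$, where
$$\kappa=(n_1-n_4)t^{40}+(n_2-n_4)t^{42}-(n_3-n_4)t^{41}.$$
Thus $\deg\kappa\ge40$ unless $a$ is a power of $(x,x)$.

Put $c_i=(r,1)$, and let $\Gamma$ be generated by the groups $c_i\Lambda_ic_i^{-1}$, $i\in I$. It is generated by $4|I|$ transvections and contains $H$. We claim that, for $g\in F\times F$,
\begin{equation}\label{eq:orbit}
g\alpha_\infty\in\Gamma\alpha_\infty\iff g\in H.
\end{equation}
Together with \eqref{eq:word}, this proves the theorem.

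\step{Ping-pong} Call a vector \emph{$j$-dominant} if it is a non-zero multiple of some $w=\alpha_j+\varepsilon$ with $\deg\varepsilon\le-6$. Suppose that $i\ne j$ or $g\notin T_i$. Then $\deg\beta_i(g\varepsilon)\le2l(g)-5$, so $\deg\beta_i(gw)\ge2l(g)-4$ by \eqref{eq:degree}. Let $a\in\Lambda_i$ not be a power of $(x(i),x(i))$. Then $agw$ is the sum of a multiple of $\alpha_i$, with coefficient of degree at least $2l(g)+36$, and a vector of degree at most $2l(g)+24$. So $agw$ is $i$-dominant.

Write $\gamma\in\Gamma\setminus H$ as a product of elements of $H$ and of $s\ge1$ elements $c_{i_\nu}a_\nu c_{i_\nu}^{-1}$, with $a_\nu\in\Lambda_{i_\nu}$ and $s$ minimal. Collecting factors gives
$$\gamma=g_0a_1g_1\cdots a_sg_s,\qquad g_\nu\in F\times F.$$
By minimality, no $a_\nu$ is a power of $(x(i_\nu),x(i_\nu))$. Also $g_\nu\notin T_{i_\nu}$ whenever $i_\nu=i_{\nu+1}$, since otherwise the element of $H$ between the two factors would commute with them, and they could be merged.

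Starting from the $\infty$-dominant vector $\alpha_\infty$, we find that $\gamma\alpha_\infty=g_0w$ for an $i_1$-dominant $w$. Since $i_1\ne\infty$, we have $\beta_\infty(g^{-1}g_0w)\ne0$ for every $g\in F\times F$. As $\beta_\infty(\alpha_\infty)=0$, this gives $\gamma\alpha_\infty\ne g\alpha_\infty$. So $g\alpha_\infty\in\Gamma\alpha_\infty$ forces $g\alpha_\infty\in H\alpha_\infty$, and then $g\in H$ because the stabilizer is trivial. This proves \eqref{eq:orbit}. \qed

\end{document}
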